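\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{mathpazo}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A characterization of regret-free truth-telling voting rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A voting rule is regret-free truth-telling if no agent, after seeing the winner, can conclude that some misreport would have been surely no worse and possibly better. We identify the condition behind this property for any number of alternatives. Call a rule \emph{tail-monotonic} if the winner survives every change of ballots that leaves the alternatives ranked below it in their positions. Every regret-free truth-telling rule is tail-monotonic, and we prove three converses. The main one is exact: in large electorates, the two properties are equivalent for every rule that breaks the ties of an anonymous, neutral, and resolvable correspondence, either anonymously or through a fixed agent. Second, without any symmetry, tail-monotonicity characterizes what regret-free truth-telling rules can do outside an exponentially small set of profiles. Third, on any domain, with or without indifferences, its analogue characterizes the rules that become regret-free truth-telling after an arbitrarily small random perturbation. As applications, veto by consumption is regret-free truth-telling in large electorates, and the property is compatible with anonymity, neutrality, and efficiency whenever these three are compatible with one another.
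\end{abstract}

\section{Introduction}

With three or more possible winners and unrestricted preferences, every non-dictatorial voting rule can be manipulated by an agent who knows all the other ballots \citep{gibbard,satterthwaite}. Voters seldom know that much. Often they learn only who won. Following \cite{fernandez}, say that an agent regrets a truthful ballot if the identity of the winner is enough to show her that another ballot could not have hurt and might have helped. A rule under which this never happens is \emph{regret-free truth-telling}.

\cite{abf} show that this requirement escapes the Gibbard--Satterthwaite theorem and still discriminates sharply among rules. Maxmin and negative plurality rules meet it when there are enough agents, whereas Borda, plurality, and the classical Condorcet methods do not. Their analysis proceeds family by family. Apart from tops-only rules, their characterizations concern two alternatives, or two agents and three alternatives. The general question remains: which voting rules are regret-free truth-telling?

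The difficulty is that the property is existential. Each profitable misreport must be matched by some other profile, possibly a remote one, at which the truthful winner is the same and the misreport backfires. In the existing positive results, these profiles are constructed separately for each rule.

We show that a simple monotonicity condition can take the place of these constructions. A rule is \emph{tail-monotonic} if the winner stays the winner whenever each agent leaves the alternatives below it in their positions. A short induction shows that this is necessary for regret-free truth-telling. It is not sufficient in general, and our contribution consists of three converses.

The main result, Theorem \ref{thm:main}, concerns the usual way of defining a rule: start from an anonymous and neutral correspondence, and break ties by a fixed order or through a fixed agent. Assume that the correspondence is resolvable, meaning that a few ballots suffice to turn any tied winner into the sole winner. Then, once the electorate is large enough, \emph{the rule is regret-free truth-telling if and only if it is tail-monotonic}. The equivalence is exact, and the required number of agents depends only on the number of alternatives and on how many ballots are needed to break a tie. The profiles at which misreports backfire exist automatically, and what forces their existence is the Condorcet cycle.

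Theorem \ref{thm:extension} drops anonymity, neutrality, and resolvability. Consider the profiles at which every alternative is ranked last by somebody. With $n$ agents and $m$ alternatives, they make up all but a fraction $m(1-1/m)^n$ of the profiles. A function on this set extends to a regret-free truth-telling rule if and only if it is tail-monotonic. The extension is explicit and efficient.

Theorem \ref{thm:virtual} leaves the universal domain. It covers any finite set of outcomes and any product domain of weak orders, and hence also matching and assignment problems in which the whole outcome is announced. It characterizes the rules that can be made regret-free truth-telling by using other rules with arbitrarily small probability. For strict preferences the condition is again tail-monotonicity.

These results yield new regret-free truth-telling rules, among them veto by consumption in large electorates. They also show that an anonymous and neutral regret-free truth-telling rule exists exactly when $n$ has no divisor between $2$ and $m$.

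Two limits should be stated. The number of agents required in Theorem \ref{thm:main} comes from a compactness argument and is not explicit. Moreover, for rules outside its scope, we do not describe every admissible behavior on the exceptional set of Theorem \ref{thm:extension}. Examples \ref{ex:asym} and \ref{ex:small} show that tail-monotonicity alone cannot do so.

\subsection{Related literature}

Regret-free truth-telling is due to \cite{fernandez}, in two-sided matching, and \cite{chen} study it in school choice. The closest paper to ours is \cite{abf}, whose model we adopt. The same property arises in the study of dominating manipulations under partial information \citep{conitzer,gori} when the information consists of the winner \citep{reijngoud,endriss}. For correspondences, \cite{berzi} give conditions that imply manipulability under winner information. \cite{hartman} and \cite{yoshimura} instead let agents observe some of the other ballots. We know of no earlier axiomatic characterization under winner information that allows an arbitrary number of alternatives and goes beyond tops-only rules.

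The ingredients of tail-monotonicity are not new. It combines ordinary monotonicity with the top-invariance of \cite{bd82,bd86}, who use conditions of this kind to study implementation in protective equilibrium. The bottom-up induction in our Proposition \ref{prop:nec} is in their spirit. A related axiom, lower invariance, appears in the decomposition of strategy-proofness by \cite{mennle}. Theorem \ref{thm:main} can be read as a counterpart of the theorem of \cite{muller}, which identifies strategy-proofness with Maskin monotonicity.

Our notion of resolvability is a fixed-electorate variant of that of \cite{tideman}. Veto by consumption is due to \cite{ianovski}, and \cite{kizilkaya} study monotonicity and resolvability for a weighted version of it. The divisibility condition above is that of \cite{moulin83}. The use of small lotteries in Theorem \ref{thm:virtual} is borrowed from virtual implementation \citep{matsushima,abreu}.

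Section \ref{sec:prelim} sets out the model. Section \ref{sec:tail} introduces tail-monotonicity and proves its necessity. Section \ref{sec:main} contains the main characterization. Sections \ref{sec:arbitrary} and \ref{sec:domains} treat arbitrary rules and arbitrary domains, and Section \ref{sec:summary} collects the results. The longer proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

Let $N=\{1,\ldots,n\}$ be the set of \emph{agents} and $X$ the set of \emph{alternatives}, with $n\geq 2$ and $|X|=m\geq 3$. A \emph{preference}, or \emph{ballot}, is a strict linear order $P_i$ on $X$, and $\mathcal{P}$ is the set of all preferences. A \emph{profile} is an element $P=(P_i,P_{-i})$ of $\mathcal{P}^n$. We write $t_k(P_i)$ for the alternative in position $k$, counting from the bottom, and call $t_1(P_i)$ the \emph{bottom} of $P_i$. In examples, $P_i:a,b,c$ displays a preference from best to worst. To \emph{lift} $x$ in a ballot is to move it up without changing the order of the other alternatives.

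A \emph{rule} is a function $f:\mathcal{P}^n\longrightarrow X$. We do not need to assume that it is onto. A \emph{correspondence} $\mathcal{Y}$ assigns a nonempty set $\mathcal{Y}(P)\subseteq X$ to each profile. A rule or correspondence is \emph{anonymous} if renaming the agents leaves its value unchanged, and \emph{neutral} if renaming the alternatives renames its value accordingly. A rule is \emph{efficient} if there is never an alternative that all agents prefer to the chosen one.

A rule $f$ is a \emph{selection} from $\mathcal{Y}$ if $f(P)\in\mathcal{Y}(P)$ for each $P$. The two standard selections are:
\begin{enumerate}[(i)]
\item an \emph{$A$-version}, $f(P)=\max_{\succ}\mathcal{Y}(P)$, where $\succ$ is a fixed strict order on $X$;
\item an \emph{$N$-version}, $f(P)=\max_{P_d}\mathcal{Y}(P)$, where $d$ is a fixed agent.
\end{enumerate}
The first preserves anonymity and the second preserves neutrality.

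\subsection{Regret-free truth-telling}

We use the definition of \cite{abf}.

\begin{definition}\label{def:rf}
A rule $f$ is \textbf{regret-free truth-telling} if, whenever $f(P_i',P_{-i})\,P_i\,f(P)$ for some $i\in N$, $P\in\mathcal{P}^n$, and $P_i'\in\mathcal{P}$, some $P^\star_{-i}\in\mathcal{P}^{n-1}$ satisfies
$$f(P_i,P^\star_{-i})=f(P)\quad\text{and}\quad f(P)\,P_i\,f(P_i',P^\star_{-i}).$$
\end{definition}

\section{Tail-monotonic rules}\label{sec:tail}

A \emph{list} is a possibly empty sequence of distinct alternatives. A list is a \emph{tail} of $P_i$ if it equals $(t_1(P_i),\ldots,t_k(P_i))$ for some $k\geq 0$. Tails are therefore read from the bottom up. Let $\tau(x,P_i)$ be the tail formed by the alternatives strictly below $x$. A profile $P'$ \emph{preserves the tails of $P$ below $x$} if $\tau(x,P_i)$ is a tail of $P_i'$ for each $i\in N$.

\begin{definition}\label{def:tm}
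A rule $f$ is \textbf{tail-monotonic} if $f(P')=f(P)$ whenever $P'$ preserves the tails of $P$ below $f(P)$.
\end{definition}

It is enough to check this when a single ballot changes. Any such change can be made by reordering the alternatives above the winner and then lifting the winner. So a rule is tail-monotonic exactly when neither of these two operations affects the outcome.

\begin{proposition}\label{prop:nec}
Every regret-free truth-telling rule is tail-monotonic.
\end{proposition}

\begin{proof}
Let $f$ be regret-free truth-telling. Let $x=f(P)$ and let $\tau(x,P_i)$ be a tail of $P_i'$. We show that $f(P_i',P_{-i})=x$, for all such $P$, $i$, and $P_i'$, by induction on the length of $\tau(x,P_i)$.

Take any $P^\star_{-i}$ with $f(P_i,P^\star_{-i})=x$, and let $y=f(P_i',P^\star_{-i})$. Suppose that $xP_iy$. Then $y$ belongs to $\tau(x,P_i)$, so $\tau(y,P_i')$ is a shorter list and is a tail of $P_i$. The induction hypothesis gives $f(P_i,P^\star_{-i})=y$, a contradiction.

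Hence $P_i'$ yields an outcome worse than $x$ at no subprofile consistent with $x$, and in particular not at $P_{-i}$. By Definition \ref{def:rf}, it cannot yield a better outcome at $P_{-i}$ either.
\end{proof}

The converse fails for every number of agents.

\begin{example}\label{ex:asym}
Let $X=\{a,b,c\}$. Choose $c$ unless agent $2$ ranks it last. If she does, choose $a$ when agent $1$ ranks $b$ last, and choose $b$ otherwise. This rule is onto and tail-monotonic. Suppose agent $1$ has $P_1:a,b,c$ and sees that $b$ wins. She infers that agent $2$ ranked $c$ last, so that ranking $b$ last would certainly have elected $a$. She regrets telling the truth.
\end{example}

What is missing in the example is a risk attached to moving $c$ up. The next definition names the risk that we will show to be present.

\begin{definition}\label{def:det}
A rule $f$ is \textbf{deterrent} if the following holds for each $i\in N$ and each pair $P_i\neq P_i'$. Let $k$ be the lowest position at which $P_i$ and $P_i'$ differ, and let $z=t_k(P_i)$. Then, for each $x$ with $xP_iz$, there is $P^\star_{-i}$ such that
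$$f(P_i,P^\star_{-i})=x\quad\text{and}\quad f(P_i',P^\star_{-i})=z.$$
\end{definition}

\begin{lemma}\label{lem:det}
A tail-monotonic and deterrent rule is regret-free truth-telling.
\end{lemma}

\begin{proof}
Suppose that $f(P_i',P_{-i})\neq f(P)=x$. Then $\tau(x,P_i)$ is not a tail of $P_i'$, so the alternative $z$ of Definition \ref{def:det} satisfies $xP_iz$. Deterrence supplies the subprofile required by Definition \ref{def:rf}.
\end{proof}

\section{Anonymous and neutral correspondences: a characterization}\label{sec:main}

\subsection{The main result}

\begin{definition}
Let $r\geq 0$ be an integer. A correspondence $\mathcal{Y}$ is \textbf{$\boldsymbol{r}$-resolvable} if, for each $P$ and each $x\in\mathcal{Y}(P)$, one can lift $x$ in at most $r$ ballots to obtain a profile $P'$ with $\mathcal{Y}(P')=\{x\}$.
\end{definition}

Single-valued correspondences are $0$-resolvable, and the Borda and plurality correspondences are $1$-resolvable. Maxmin and negative plurality have persistent ties, and they belong to the setting of Section \ref{sec:arbitrary}.

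\begin{theorem}\label{thm:main}
For each $m$ there is $\varepsilon>0$ with the following property. Let $r+1\leq\varepsilon n$, and let $\mathcal{Y}$ be an anonymous, neutral, and $r$-resolvable correspondence. Let $f$ be an anonymous selection from $\mathcal{Y}$ (for instance, an $A$-version) or an $N$-version of $\mathcal{Y}$. Then $f$ is regret-free truth-telling if and only if it is tail-monotonic.
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

Here is an outline of the argument. By Proposition \ref{prop:nec} and Lemma \ref{lem:det}, it suffices to show that a tail-monotonic $f$ is deterrent. Fix a true ballot $p$, a misreport $p'$, and an outcome $x$. By giving every agent the common tail of $p$ and $p'$, we reduce to the case in which they have different bottoms, $z$ and $z'$. We then pass to a continuum of agents, where each alternative wins on a closed set of ballot distributions. Using symmetry, we discard the other alternatives one at a time, until we reach a distribution near which exactly $x$, $z$, and $z'$ can win.

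The substantial case is $x\neq z'$. Suppose that, near this distribution, replacing ballots $p'$ by ballots $p$ never carries the outcome from $z$ to $x$. By neutrality and tail-monotonicity, a vote that moves one of the three alternatives from next-to-last to last then never hands the victory to the alternative that is not involved in the swap. We add a small Condorcet cycle to the distribution and show that this independence is contradictory. So some sequence of replacements does carry the outcome from $z$ to $x$. In a large finite electorate one replacement in the sequence is pivotal, and it provides the required subprofile.

Taking $r=0$ gives the simplest case of the theorem.

\begin{corollary}\label{cor:an}
For each $m$ and all sufficiently large $n$, an anonymous and neutral rule is regret-free truth-telling if and only if it is tail-monotonic.
\end{corollary}

\subsection{Veto by consumption}

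Theorem \ref{thm:main} lets us establish regret-free truth-telling without exhibiting any profile at which a misreport backfires. We illustrate this with \emph{veto by consumption} \citep{ianovski}. There is one divisible unit of each alternative. Each agent consumes, at unit speed, her worst alternative among those not yet exhausted. Everything is gone at time $m/n$, and $\mathcal{C}(P)$ is the set of alternatives that last until then. The correspondence $\mathcal{C}$ is anonymous and neutral, and \cite{ianovski} show that it selects from the proportional veto core of \cite{moulin81}.

\begin{corollary}\label{cor:vbc}
For each $m$ and all sufficiently large $n$, every $A$-version and every $N$-version of veto by consumption is regret-free truth-telling.
\end{corollary}

\begin{proof}
See Appendix \ref{app:vbc}.
\end{proof}

The proof shows that $\mathcal{C}$ is $1$-resolvable and that its versions are tail-monotonic, for every $n$. The next example therefore shows that Theorem \ref{thm:main} needs a lower bound on the number of agents.

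\begin{example}\label{ex:small}
Let $n=2$ and $X=\{a,b,c,d,e\}$, and take an $A$-version of $\mathcal{C}$ with $c\succ d$. At $P_1:e,d,c,b,a$ and $P_2:b,c,d,e,a$ we have $\mathcal{C}(P)=\{c,d\}$, so $c$ wins. With $P_1':e,d,c,a,b$ the winner is $d$. Whatever agent $2$ reports, $P_1'$ ensures that $a$ and $b$ are exhausted by time $2<5/2$, so the outcome is never worse than $c$ for agent $1$. She regrets telling the truth.
\end{example}

\section{Arbitrary rules}\label{sec:arbitrary}

We now impose no symmetry. Let
$$\mathcal{D}=\{P\in\mathcal{P}^n:\text{each alternative is the bottom of some }P_i\}.$$
The share of profiles outside $\mathcal{D}$ is at most $m(1-1/m)^n$. More generally, the complement of $\mathcal{D}$ has exponentially small probability when ballots are drawn independently from a fixed distribution under which each alternative can be last. A function $h:\mathcal{D}\longrightarrow X$ is \emph{tail-monotonic} if Definition \ref{def:tm} holds for all $P,P'\in\mathcal{D}$.

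To extend such a function, we use \emph{iterated negative plurality}. Given $P$, let $Y_0=X$. The \emph{count} of $y$ in $Y_k$ is the number of agents whose worst alternative in $Y_k$ is $y$. Let $Y_{k+1}$ consist of the members of $Y_k$ with the smallest count. These sets decrease to a nonempty limit $\mathcal{I}(P)$. The correspondence $\mathcal{I}$ is anonymous and neutral.

\begin{theorem}\label{thm:extension}
Assume $n\geq m$, and let $g$ be an $A$-version or an $N$-version of $\mathcal{I}$.
\begin{enumerate}[(i)]
\item A function $h:\mathcal{D}\longrightarrow X$ is the restriction of a regret-free truth-telling rule if and only if it is tail-monotonic.
\item If $h$ is tail-monotonic, the rule equal to $h$ on $\mathcal{D}$ and to $g$ elsewhere is regret-free truth-telling and efficient. So is $g$ itself.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix \ref{app:extension}.
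\end{proof}

The proof rests on two observations. First, the two pieces fit together. A change that preserves the tails below the winner cannot enter $\mathcal{D}$. It can leave $\mathcal{D}$ only by making the winner the sole alternative that nobody ranks last, and then $g$ chooses it too. Second, all the profiles needed for deterrence can be found outside $\mathcal{D}$, so they are available whatever $h$ is.

If $h$ is anonymous, or neutral, the corresponding version of $g$ makes the extension anonymous, or neutral. The theorem also has an exact consequence for electorates of any size.

\begin{corollary}\label{cor:phantom}
A rule for $n$ agents is tail-monotonic if and only if it is obtained from a regret-free truth-telling rule for $n+m$ agents by fixing $m$ of the ballots.
\end{corollary}

\begin{proof}
Fixing ballots preserves tail-monotonicity, so one direction follows from Proposition \ref{prop:nec}. Conversely, view a tail-monotonic $f$ as a rule for $n+m$ agents that ignores the last $m$. Restrict it to $\mathcal{D}$ and extend it by Theorem \ref{thm:extension}. Giving the last $m$ agents ballots with distinct bottoms keeps every profile in $\mathcal{D}$ and recovers $f$.
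\end{proof}

An anonymous, neutral, and efficient rule exists if and only if $n$ has no divisor in $\{2,\ldots,m\}$ \citep{moulin83}. Adding regret-free truth-telling does not narrow this condition.

\begin{corollary}\label{cor:moulin}
An anonymous, neutral, and regret-free truth-telling rule exists if and only if $n$ has no divisor in $\{2,\ldots,m\}$. When one exists, an efficient one exists.
\end{corollary}

\begin{proof}
All members of $\mathcal{I}(P)$ have the same count in $\mathcal{I}(P)$, so $|\mathcal{I}(P)|$ divides $n$. If $n$ has no divisor in $\{2,\ldots,m\}$, then $n>m$ and $\mathcal{I}$ is single-valued. By Theorem \ref{thm:extension}, it defines a rule with all four properties.

Conversely, let $k\in\{2,\ldots,m\}$ divide $n$, and let $f$ be anonymous, neutral, and regret-free truth-telling. Give all agents a common tail of length $m-k$. Above it, use each cyclic shift of an order of the other $k$ alternatives in $n/k$ ballots. By anonymity and neutrality, the winner $w$ lies in the common tail. Now exchange $w$ with one of those $k$ alternatives in every ballot. Neutrality says that the winner changes, and Proposition \ref{prop:nec} says that it does not.
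\end{proof}

\section{Arbitrary domains}\label{sec:domains}

In this section $X$ is any finite set, and agent $i$ has a preference in an arbitrary set $\mathcal{R}_i$ of weak orders on $X$. We write $P_i$ and $I_i$ for the strict and indifference parts of $R_i$. A rule is a function from $\prod_{i\in N}\mathcal{R}_i$ to $X$.

Suppose the designer draws a rule at random from a family $\mathcal{F}$ and announces only the outcome. The draw is then one more thing about which agents are uncertain. We call $\mathcal{F}$ \emph{regret-free truth-telling} if, whenever $g\in\mathcal{F}$ and $g(R_i',R_{-i})\,P_i\,g(R)$, there are $g^\star\in\mathcal{F}$ and $R^\star_{-i}$ with
$$g^\star(R_i,R^\star_{-i})=g(R)\quad\text{and}\quad g(R)\,P_i\,g^\star(R_i',R^\star_{-i}).$$
A rule is \emph{virtually regret-free truth-telling} if it belongs to such a family. Only the support of the lottery matters here, so that rule can be used with probability arbitrarily close to one.

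With indifferences, preservation of tails is defined recursively. For weak orders $R_i,R_i'$ and $x\in X$, write $R_i\triangleright_x R_i'$ if
$$\text{each }y\text{ with }xP_iy\text{ satisfies }xP_i'y\text{ and }R_i'\triangleright_y R_i.$$
The recursion ends, because $y$ lies strictly below $x$ in both orders.

For strict preferences, $R_i\triangleright_xR_i'$ says exactly that $\tau(x,P_i)$ is a tail of $P_i'$. Indeed, the tail condition implies the relation by induction. Conversely, if $y$ is below $x$ in $P_i$, then $R_i'\triangleright_yR_i$ implies that the position of $y$ in $P_i'$ is no higher than in $P_i$. Working up from the bottom, all these positions must coincide.

\begin{theorem}\label{thm:virtual}
A rule $f$ is virtually regret-free truth-telling if and only if there are no $i$, $R$, and $R_i'\in\mathcal{R}_i$ such that
$$R_i\triangleright_{f(R)}R_i'\quad\text{and}\quad f(R_i',R_{-i})\,P_i\,f(R).$$
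If all preferences are strict, this holds if and only if $f$ is tail-monotonic on its domain.
\end{theorem}

\begin{proof}
See Appendix \ref{app:virtual}.
\end{proof}

Necessity repeats the induction of Proposition \ref{prop:nec}. For sufficiency, each misreport that disturbs the tail is penalized by an auxiliary rule that consults one agent and has two outcomes. These rules are chosen to satisfy the condition themselves, so any misreport that they make profitable is penalized in turn.

\section{Summary}\label{sec:summary}

Table \ref{tab} lists the senses in which tail-monotonicity characterizes regret-free truth-telling. The main question left open is how many agents Theorem \ref{thm:main} requires as a function of $m$.

\begin{table}[ht]
\small\centering
\begin{tabular}{|p{5.3cm}|p{6.3cm}|c|}
\hline
Class & Tail-monotonicity is equivalent to & Result\\
\hline\hline
$A$- and $N$-versions of anonymous, neutral, resolvable correspondences, $n$ large & being regret-free truth-telling & Th. \ref{thm:main}\\
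\hline
All functions on $\mathcal{D}$, $n\geq m$ & extending to a regret-free truth-telling rule & Th. \ref{thm:extension}\\
\hline
All rules, any $n$ & arising from a regret-free truth-telling rule by fixing $m$ ballots & Cor. \ref{cor:phantom}\\
\hline
All rules on product domains of strict preferences & being virtually regret-free truth-telling & Th. \ref{thm:virtual}\\
\hline
\end{tabular}
\caption{\emph{The four equivalences.}}\label{tab}
\end{table}

\appendix

\section{Appendix}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Necessity is Proposition \ref{prop:nec}. Suppose that, for some $m$, sufficiency fails for every $\varepsilon>0$. By Lemma \ref{lem:det}, there is a sequence $(n_t,r_t,\mathcal{Y}_t,f_t)$ as in the statement, with $(r_t+1)/n_t\to 0$, in which each $f_t$ is tail-monotonic but not deterrent.

Passing to a subsequence, we may assume that $n_t\geq 2r_t$ and that Definition \ref{def:det} always fails for the same true ballot $p$, misreport $p'$, and alternative $x$. The agent $i$ may depend on $t$. Let $\sigma$ be the longest common tail of $p$ and $p'$. Let $z$ and $z'$ be the alternatives immediately above $\sigma$ in $p$ and in $p'$, respectively. Thus $z'\neq z$, and $x$ is above $z$ in $p$. We will find, for large $t$, a subprofile $P^\star_{-i}$ such that
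\begin{equation}\label{goal}
f_t(p,P^\star_{-i})=x\quad\text{and}\quad f_t(p',P^\star_{-i})=z,
\end{equation}
which is a contradiction.

\medskip
\noindent\textbf{Step 1: we may assume that $\boldsymbol{\sigma}$ is empty.} We claim that, if all ballots in $P$ have tail $\sigma$, then $\mathcal{Y}_t(P)$ contains no member of $\sigma$.

Suppose it contains such a member $w$, and let $\rho$ be the part of $\sigma$ below $w$. Lifting $w$ for a set $S$ of at most $r_t$ agents gives a profile $P'$ with $\mathcal{Y}_t(P')=\{w\}$. Obtain $P''$ from $P'$ by exchanging the names of $w$ and $z$, and by renaming the agents so that $S$ becomes a set $S'$ disjoint from $S$. Then $\mathcal{Y}_t(P'')=\{z\}$. All ballots in $P'$ and $P''$ have tail $\rho$. Moreover, $\tau(w,P_j')=\rho$ for $j\notin S$, and $\tau(z,P_j'')=\rho$ for $j\notin S'$. Hence the profile $(P'_S,P''_{-S})$ preserves both the tails of $P'$ below $w$ and the tails of $P''$ below $z$. Tail-monotonicity makes $f_t$ choose both $w$ and $z$ there. This contradiction proves the claim.

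Now restrict attention to ballots with tail $\sigma$, and identify them with rankings of the alternatives outside $\sigma$. On this smaller set of alternatives, $\mathcal{Y}_t$ is an anonymous, neutral, and $r_t$-resolvable correspondence, and $f_t$ is a tail-monotonic selection of the same kind as before. So from now on we assume that $p$ has bottom $z$ and $p'$ has bottom $z'$, and we allow $|X|\geq 2$.

\medskip
\noindent\textbf{Step 2: the winning regions of a continuum of agents.} Let $\Delta$ be the simplex of probability vectors on $\mathcal{P}$, with the $\ell_1$ distance. Let $\Delta^\circ$ be the set of its points with all coordinates positive, and let $\omega$ be the uniform distribution. We identify each ballot with a vertex of $\Delta$. By anonymity, $\mathcal{Y}_t$ is a function of the distribution of ballots, which ranges over the set $\Delta_t$ of points of $\Delta$ whose coordinates are multiples of $1/n_t$.

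For each $y\in X$, the set $\{a\in\Delta_t:y\in\mathcal{Y}_t(a)\}$ is nonempty by neutrality. The nonempty closed subsets of $\Delta$ form a compact space in the Hausdorff metric. Passing to a subsequence, we may thus assume that each of these sets converges to a closed set $F_y$. The sets $F_y$ cover $\Delta$, and each permutation $\pi$ of $X$ carries $F_y$ to $F_{\pi(y)}$. Since $r_t/n_t\to0$, resolvability implies that
\begin{equation}\label{approx}
\text{each }a\in F_y\text{ is the limit of points }a_t\in\Delta_t\text{ with }\mathcal{Y}_t(a_t)=\{y\}.
\end{equation}

For $v\in\mathbb{R}^{\mathcal{P}}$ and a list $\tau$, let $v(\tau)$ be the sum of the coordinates of $v$ over the ballots with tail $\tau$. Let $K_y$ be the convex cone of vectors $v$ whose coordinates add up to zero and such that $v(\tau)\geq0$ for each nonempty list $\tau$ not containing $y$. Let $K_y^+$ be the subset on which all these inequalities are strict. Say that $\mu\in\Delta$ \emph{has bottom $y$} if all ballots in its support do. In that case
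\begin{equation}\label{cone}
\nu-\mu\in K_y\ \text{ for each }\nu\in\Delta,\qquad\text{and}\qquad\omega-\mu\in K_y^+.
\end{equation}

\medskip
\noindent\textbf{Claim 1.} \emph{If $a\in F_y$, $b\in\Delta$, and $b-a\in K_y^+$, then $b$ belongs to $F_y$ and to no other $F_w$.}

Since the regions cover $\Delta$, it suffices to rule out $b\in F_w$ with $w\neq y$. In that case \eqref{approx} gives $a_t\to a$ and $b_t\to b$ with $\mathcal{Y}_t(a_t)=\{y\}$ and $\mathcal{Y}_t(b_t)=\{w\}$. For large $t$ we have $b_t-a_t\in K_y$.

Take a profile $P$ with distribution $a_t$, and a pool of $n_t$ ballots with distribution $b_t$. Go through the agents in order of decreasing length of $\tau(y,P_j)$, and give agent $j$ an unused ballot from the pool that has tail $\tau=\tau(y,P_j)$. To see that one is available, consider an earlier agent $k$ who received a ballot with tail $\tau$. The list $\tau(y,P_k)$ is also a tail of that ballot and is at least as long as $\tau$, so $\tau$ is a tail of $P_k$. Besides $j$, only $n_ta_t(\tau)-1$ agents have tail $\tau$ in $P$, while the pool contains $n_tb_t(\tau)\geq n_ta_t(\tau)$ ballots with that tail.

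The resulting profile has distribution $b_t$ and preserves the tails of $P$ below $y=f_t(P)$. So $f_t$ chooses $y$ there, contradicting $\mathcal{Y}_t(b_t)=\{w\}$.

\medskip
\noindent\textbf{Claim 2.} \emph{If $a\in F_y$, $b\in\Delta^\circ$, and $b-a\in K_y$, then $b\in F_y$. Moreover, each point of $F_y\cap\Delta^\circ$ is a limit of points that belong only to $F_y$.}

Let $\mu$ have bottom $y$. For small $\eta>0$, the point $b+\eta(\omega-\mu)$ lies in $\Delta$. By \eqref{cone} and Claim 1, it belongs only to $F_y$. Letting $\eta\to0$ gives the first assertion, and taking $b=a$ gives the second.

\medskip
\noindent\textbf{Claim 3.} \emph{Let $a\in F_y$, let $\mu$ have bottom $y$, and let $\nu$ have bottom $w\neq y$. If $s>0$ and $b=a+s(\nu-\mu)\in\Delta^\circ$, then $b\notin F_w$.}

For small $\eta\in(0,s)$, let $b'=b+\eta(\omega-\nu)\in\Delta$. By \eqref{cone},
$$b'-b\in K_w^+\qquad\text{and}\qquad b'-a=(s-\eta)(\nu-\mu)+\eta(\omega-\mu)\in K_y^+.$$
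If $b\in F_w$, Claim 1 would say that $b'$ belongs only to $F_w$ and also only to $F_y$.

\medskip
\noindent\textbf{Step 3: isolating a set of alternatives.} We show that, for each $T\subseteq X$ with $|T|\geq2$, there is a point $c_T\in\Delta^\circ$ that is invariant under all permutations of $T$ and belongs to $F_y$ exactly when $y\in T$.

For $T=X$, take $\omega$. Given $c_T$ with $|T|\geq3$ and $u\in T$, let $T'=T\setminus\{u\}$. Write $\delta_y$ for the uniform distribution on the ballots with bottom $y$, and put
$$c'=c_T+\eta\sum_{y\in T'}(\delta_u-\delta_y).$$
For small $\eta>0$, this point is in $\Delta^\circ$ and outside each closed set $F_w$ with $w\notin T$. It is invariant under the permutations of $T'$.

Fix $y_0\in T'$. If $c'\in F_u$, then \eqref{cone} and Claim 2 give
$$c_T+\eta(\delta_u-\delta_{y_0})=c'+\eta\sum_{y\in T'\setminus\{y_0\}}(\delta_y-\delta_u)\in F_u.$$
This contradicts Claim 3, because $c_T\in F_{y_0}$. Hence $c'$ lies in $F_y$ for some $y\in T'$, and by symmetry for all of them. We take $c_{T'}=c'$.

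\medskip
\noindent\textbf{Step 4: a crossing exists.} A \emph{crossing} is a segment in $\Delta^\circ$ from a point $b$ to $b+s(p-p')$, with $s>0$, such that:
\begin{enumerate}[(i)]
\item the segment meets no $F_w$ with $w\notin\{x,z\}$;
\item $b\notin F_x$ and $b+s(p-p')\notin F_z$.
\end{enumerate}
We distinguish two cases.

\medskip
\noindent\textbf{Case 1: $\boldsymbol{x=z'}$.} Let $c=c_{\{x,z\}}$. For small $\eta>0$, the segment from $c+\eta(p'-p)$ to $c+\eta(p-p')$ satisfies (i). Since $c\in F_z\cap F_x$, and $p$ and $p'$ have bottoms $z$ and $x$, Claim 3 gives (ii).

\medskip
\noindent\textbf{Case 2: $\boldsymbol{x\neq z'}$.} Let $T=\{x,z,z'\}$ and $c=c_T$. Choose $\eta>0$ so small that the open ball $V$ of radius $20\eta$ around $c$, in the affine hull of $\Delta$, lies in $\Delta^\circ$ and meets no $F_w$ with $w\notin T$. Suppose that there is no crossing.

We first show that, for $s>0$,
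\begin{equation}\label{nocross}
a\in F_z\cap V\ \text{ and }\ a+s(p-p')\in V\quad\Longrightarrow\quad a+s(p-p')\in F_z\cup F_{z'}.
\end{equation}
Suppose not. By Claim 2 we can move $a$ slightly so that it belongs only to $F_z$, while both endpoints stay in $V$ and $a+s(p-p')$ stays outside the closed set $F_z\cup F_{z'}$. Since $p-p'\in K_{z'}$, Claim 2 implies that no point of the segment is in $F_{z'}$. The segment is then a crossing. This contradiction proves \eqref{nocross}.

For distinct $u,v\in T$, let $[uv]$ be the ballot with $u$ at the bottom, $v$ just above it, the third member of $T$ next, and the remaining alternatives on top in a fixed order. We claim that, for each ballot $q$, each $s\in(0,2\eta]$, and each $a$ at distance less than $7\eta$ from $c$,
\begin{equation}\label{closed}
a\in F_u\cup F_v\quad\Longrightarrow\quad a+s(q-[uv])\in F_u\cup F_v.
\end{equation}
The point $c$ and the family of regions are symmetric under the permutations of $T$, so it suffices to take $u=z'$ and $v=z$. If $a\in F_{z'}$, use \eqref{cone} and Claim 2. If $a\in F_z$, write
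$$q-[z'z]=(p'-[z'z])+(q-p)+(p-p').$$
The first term is in $K_z$, because the only nonempty tail of $[z'z]$ not containing $z$ is $(z')$, which is a tail of $p'$. The second is in $K_z$ by \eqref{cone}. By Claim 2, adding $s$ times these two terms to $a$ gives a point of $F_z$, at distance less than $15\eta$ from $c$. Applying \eqref{nocross} to that point proves \eqref{closed}.

Statement \eqref{closed} is symmetric in the members of $T$, which we now call $1$, $2$, and $3$. Add a Condorcet cycle to $c$ by setting
$$a_0=c+\eta\big([12]+[23]+[31]-[13]-[21]-[32]\big).$$
This point is invariant under the cyclic permutation of $T$. It belongs to one of $F_1,F_2,F_3$, and hence to all three. Define
\begin{align*}
a_1&=a_0+\eta\big([13]-[12]\big)=c+\eta\big([23]+[31]-[21]-[32]\big),\\
a_2&=a_1+2\eta\big([32]-[21]\big)=c+\eta\big([23]+[31]+[32]-3[21]\big),\\
a_3&=a_2+\eta\big([12]-[31]\big)=c+\eta\big([23]+[12]+[32]-3[21]\big).
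\end{align*}
All these points are within distance $6\eta$ of $c$.

By \eqref{cone} and Claim 2, $a_1\in F_1$. Next, $a_2\in F_1$. Otherwise a neighborhood of $a_2$ would lie in $F_2\cup F_3$. By \eqref{closed}, with $[uv]=[32]$, $q=[21]$, and $s=2\eta$, so would a neighborhood of $a_1$, contradicting the second assertion of Claim 2. Finally, \eqref{closed} with $[uv]=[31]$, $q=[12]$, and $s=\eta$ gives
\begin{equation}\label{a3}
a_3\in F_1\cup F_3.
\end{equation}

On the other hand, $c\in F_2$ and
$$a_3=c+\eta\big([23]-[21]\big)+\eta\big([12]-[21]\big)+\eta\big([32]-[21]\big).$$
Each of the three increments is in $K_2$, so adding any two of them to $c$ gives a point of $F_2$. If $\eta([12]-[21])$ is added last, Claim 3 gives $a_3\notin F_1$. If $\eta([32]-[21])$ is added last, it gives $a_3\notin F_3$. This contradicts \eqref{a3}, so a crossing exists.

\medskip
\noindent\textbf{Step 5: back to finite electorates.} Take a crossing from $b$ to $b+s(p-p')$, and points $b_t\in\Delta_t$ converging to $b$. Let
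$$b_t^j=b_t+\frac{j}{n_t}(p-p'),\qquad j=0,1,\ldots,\lfloor sn_t\rfloor.$$
The crossing is a compact subset of $\Delta^\circ$. So, for large $t$, each $b_t^j$ is the distribution of a profile in which every ballot appears at least twice. By (i), (ii), and Hausdorff convergence, for large $t$ the set $\mathcal{Y}_t(b_t^j)$ is contained in $\{x,z\}$ for each $j$, equals $\{z\}$ for the first $j$, and equals $\{x\}$ for the last.

If $f_t$ is anonymous, there is $j$ such that it chooses $z$ at $b_t^j$ and $x$ at $b_t^{j+1}$. Take a profile $(p',P^\star_{-i})$ with distribution $b_t^j$. Then $(p,P^\star_{-i})$ has distribution $b_t^{j+1}$, and \eqref{goal} holds.

If $f_t$ is an $N$-version with tie-breaking agent $d\neq i$, fix the ballot of $d$ throughout. The outcome is again a function of the distribution, and the same argument applies.

If $d=i$, take the first $j$ such that $x\in\mathcal{Y}_t(b_t^{j+1})$, and a profile $(p',P^\star_{-i})$ with distribution $b_t^j$. Its outcome is $z$. At $(p,P^\star_{-i})$ the outcome is $x$, because $p$ ranks $x$ above $z$.

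Thus \eqref{goal} holds in every case. \hfill$\square$

\subsection{Proof of Corollary \ref{cor:vbc}}\label{app:vbc}

Fix $x\in X$ and let $\theta=m/n$. Consider the modified process in which the supply of $x$ is unlimited. Let $e_y(P)\in(0,\infty]$ be the time at which $y$ is exhausted in it, so that $e_x(P)=\infty$. An agent consumes $y$ at time $s$ if and only if $s<e_y(P)$ and $e_w(P)\leq s$ for each $w$ that she ranks below $y$.

We claim that $x\in\mathcal{C}(P)$ if and only if $e_y(P)\leq\theta$ for each $y\neq x$, and that in this case the two processes coincide before $\theta$. If $x\in\mathcal{C}(P)$, the processes clearly coincide and everything else is exhausted by $\theta$. Conversely, if all other alternatives are exhausted by $\theta$, then exactly one unit of $x$ has been consumed at $\theta$. An agent who starts consuming $x$ never stops, so less than one unit has been consumed at any earlier time. This proves the claim.

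Let $x\in\mathcal{C}(P)$ and let $P'$ preserve the tails of $P$ below $x$. We show that $e_y(P')\leq e_y(P)$ for each $y$. Otherwise, take a counterexample $y$ with the smallest $e_y(P)$. An agent who consumes $y$ at time $s$ under $P$ ranks $y$ below $x$, so she has the same alternatives below $y$ in both profiles. Each such alternative $w$ has $e_w(P)\leq s<e_y(P)$, and hence $e_w(P')\leq s$. So she also consumes $y$ at time $s$ under $P'$. Then $y$ is exhausted by time $e_y(P)$ under $P'$, a contradiction.

It follows that $x\in\mathcal{C}(P')\subseteq\mathcal{C}(P)$. Hence each $A$-version is tail-monotonic. So is each $N$-version, because the alternatives that the tie-breaking agent ranks below the winner stay below it.

It remains to check $1$-resolvability. Let $x\in\mathcal{C}(P)$. Choose an agent $j$ who consumes $x$ just before $\theta$, and obtain $P'$ by lifting $x$ to the top of her ballot. Suppose that $\mathcal{C}(P')\neq\{x\}$. Then, just before $\theta$ under $P'$, agent $j$ consumes some $y\neq x$ with $e_y(P')=\theta$. As above, whoever consumes $y$ at a time $s<\theta$ under $P$ also does so under $P'$. This already accounts for one unit of $y$, and agent $j$ consumes a positive amount in addition. This is impossible, so $\mathcal{C}(P')=\{x\}$.

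Theorem \ref{thm:main} now applies with $r=1$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:extension}}\label{app:extension}

Necessity in (i) follows from Proposition \ref{prop:nec}, and sufficiency follows from (ii). To prove (ii), let $h$ be tail-monotonic, and let $f$ equal $h$ on $\mathcal{D}$ and $g$ elsewhere.

\medskip
\noindent\textbf{Claim 1: $\boldsymbol{g}$ is tail-monotonic.} Let $x=g(P)$ and $P'=(P_i',P_{-i})$, where $\tau(x,P_i)$ is a tail of $P_i'$. Suppose the set $Y_k$, which contains $x$, is the same at $P$ and $P'$. If the worst alternative of agent $i$ in $Y_k$ is unchanged, then so is $Y_{k+1}$. If it changes, it must have been $x$. In that case the count of $x$ falls and no other count falls, so $Y_{k+1}=\{x\}$ at $P'$. Hence $\mathcal{I}(P')$ is either $\mathcal{I}(P)$ or $\{x\}$. Alternatives below $x$ in a ballot stay below it, so $g(P')=x$ under either tie-breaking method.

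\medskip
\noindent\textbf{Claim 2: $\boldsymbol{f}$ is tail-monotonic.} Let $x=f(P)$ and let $P'$ be as above. The bottom of agent $i$ can change only if it was $x$. If $P\notin\mathcal{D}$, then $x$ is nobody's bottom, so $P'\notin\mathcal{D}$ and Claim 1 applies. If $P,P'\in\mathcal{D}$, we use the assumption on $h$. If $P\in\mathcal{D}$ and $P'\notin\mathcal{D}$, then $x$ is the only alternative that is nobody's bottom at $P'$, so $g(P')=x$.

\medskip
\noindent\textbf{Claim 3: $\boldsymbol{f}$ is deterrent.} Take $i$, $P_i$, $P_i'$, $k$, $z$, and $x$ as in Definition \ref{def:det}, and let $z'=t_k(P_i')$. The subprofiles below exist because $n\geq m$. In each case both resulting profiles lie outside $\mathcal{D}$, so the outcomes are those of $g$.

\begin{enumerate}
\item[\textbf{1.}] $\boldsymbol{k=1.}$ Let the other agents rank $z$ first and $x$ second, with each remaining alternative at the bottom of at least one of their ballots. Under $P_i$ we have $Y_1=\{x\}$. Under $P_i'$ we have $Y_1=\{z\}$ or $Y_1=\{x,z\}$. In the latter case $Y_2=\{z\}$, since $n-1\geq2$ agents prefer $z$ to $x$.

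\item[\textbf{2.}] \textbf{$\boldsymbol{k>1}$ and $\boldsymbol{z'\neq x}$.} Let the other agents rank $z$ first, $x$ second, and $z'$ third, with each remaining alternative at the bottom of at least one of their ballots. Under both reports, $Y_1=\{x,z,z'\}$. Under $P_i$, the counts of $x$, $z$, and $z'$ in $Y_1$ are $0$, $1$, and $n-1$, so $x$ wins. Under $P_i'$ they are $0$, $0$, and $n$, so $Y_2=\{x,z\}$ and $Y_3=\{z\}$.

\item[\textbf{3.}] \textbf{$\boldsymbol{k>1}$ and $\boldsymbol{z'=x}$.} Let the other agents rank $x$ and $z$ in their top two positions, with each remaining alternative at the bottom of at least one of their ballots. Then $Y_1=\{x,z\}$ under both reports, and the outcome is decided by majority with tie-breaking. Agent $i$ votes for $x$ under $P_i$ and for $z$ under $P_i'$, so it is enough to make her pivotal.

If $n$ is odd, split the others evenly. Suppose $n$ is even. For an $A$-version, let exactly $n/2-1$ of the others prefer $x$ if $x\succ z$, and exactly $n/2$ if $z\succ x$. For an $N$-version, let exactly $n/2-1\geq1$ of the others prefer $x$, including the tie-breaking agent if she is not $i$.
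\end{enumerate}

By Claims 2 and 3 and Lemma \ref{lem:det}, $f$ is regret-free truth-telling.

To check efficiency, suppose that all agents prefer $y$ to $x$ at $P$. Then $y$ is nobody's bottom, so $P\notin\mathcal{D}$. Whenever $Y_k$ contains both $x$ and $y$, the count of $y$ is zero, and so $y\in Y_{k+1}$. Thus $x\in\mathcal{I}(P)$ would imply that $y\in\mathcal{I}(P)$ with count zero. This is impossible, because the counts in $\mathcal{I}(P)$ are equal and add up to $n$. Hence $f(P)\neq x$.

Finally, Claim 1 allows us to take for $h$ the restriction of $g$ to $\mathcal{D}$, which gives the statement about $g$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:virtual}}\label{app:virtual}

Call a rule \emph{admissible} if it satisfies the condition in the theorem.

\medskip
\noindent$(\Longrightarrow)$ Let $\mathcal{F}$ be a regret-free truth-telling family. We prove that
\begin{equation}\label{indiff}
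g\in\mathcal{F},\quad g(R)=x,\quad R_i\triangleright_xR_i'\qquad\Longrightarrow\qquad g(R_i',R_{-i})\,I_i\,x.
\end{equation}
We use induction on the number of alternatives strictly below $x$ in $R_i$ plus the number strictly below $x$ in $R_i'$.

Take $g^\star\in\mathcal{F}$ and $R^\star_{-i}$ with $g^\star(R_i,R^\star_{-i})=x$, and let $y=g^\star(R_i',R^\star_{-i})$. If $xP_iy$, then $xP_i'y$ and $R_i'\triangleright_yR_i$. The induction hypothesis, applied to $g^\star$ at $(R_i',R^\star_{-i})$, gives $xI_i'y$, a contradiction. So the misreport is harmful in no situation consistent with $x$. Since $\mathcal{F}$ is regret-free truth-telling, it is not profitable either. This proves \eqref{indiff}, and so each member of $\mathcal{F}$ is admissible.

\medskip
\noindent$(\Longleftarrow)$ Each relation $\triangleright_x$ is reflexive, by induction. It is also transitive. To see this, let $R_i\triangleright_xR_i'$ and $R_i'\triangleright_xR_i''$, and use induction on the number of alternatives strictly below $x$ in $R_i'$. If $xP_iy$, then $xP_i'y$ and $xP_i''y$, and also $R_i''\triangleright_yR_i'$ and $R_i'\triangleright_yR_i$. The induction hypothesis gives $R_i''\triangleright_yR_i$, as needed.

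We show that the finite family of all admissible rules is regret-free truth-telling. Let $g$ be admissible, let $x=g(R)$, and suppose that $g(R_i',R_{-i})\,P_i\,x$. Then $R_i\triangleright_xR_i'$ fails. So there is $y$ with $xP_iy$ such that either $yR_i'x$, or $R_i'\triangleright_yR_i$ fails. It suffices to find an admissible rule $g^\star$ that depends only on the report $Q$ of agent $i$ and satisfies $g^\star(R_i)=x$ and $g^\star(R_i')=y$.

\begin{enumerate}
\item[\textbf{1.}] \textbf{$\boldsymbol{yR_i'x}$.} Let $g^\star(Q)=x$ if $Q$ ranks $x$ strictly above $y$, and $g^\star(Q)=y$ otherwise. This rule takes the required values. It is strategy-proof, and hence admissible.

\item[\textbf{2.}] \textbf{$\boldsymbol{R_i'\triangleright_yR_i}$ fails.} Let $g^\star(Q)=x$ if $Q$ ranks $x$ strictly above $y$ and $R_i'\triangleright_yQ$ fails, and let $g^\star(Q)=y$ otherwise. By reflexivity, this rule takes the required values. An agent with preference $Q$ can gain from a misreport only if she obtains $y$ while strictly preferring $x$, and then $R_i'\triangleright_yQ$. If $Q\triangleright_yQ'$, transitivity gives $R_i'\triangleright_yQ'$, so $g^\star(Q')=y$. Hence $g^\star$ is admissible.
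\end{enumerate}

For strict preferences, a tail-monotonic rule is admissible. Conversely, \eqref{indiff}, applied to one agent at a time, shows that a virtually regret-free truth-telling rule is tail-monotonic. \hfill$\square$

\end{document}
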